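\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\var}{var}

\title[Minimal finitely universal varieties]
{Minimal finitely universal varieties\\ of monoids and semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We find the first minimal finitely universal variety of monoids. It is also
minimal among the varieties whose subvariety lattice satisfies no non-trivial
identity, which solves a problem of Gusev, Lee and Vernikov. We also describe
the finitely universal semigroup varieties that are not of finite degree, and
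show that in finite degree no description by finitely many forbidden
subvarieties exists.
\end{abstract}

\maketitle

\section{Introduction and summary}

Subvariety lattices of semigroup and monoid varieties are often very
complicated. A variety $\mathcal V$ is called \emph{finitely universal} if every
finite lattice embeds into its subvariety lattice $\mathrm L(\mathcal V)$, see
\cite[Section~12]{SVV}. In this case $\mathrm L(\mathcal V)$ satisfies no
non-trivial identity. Finite universality is inherited by larger varieties, so
one would like to know the minimal varieties that have it.

For semigroups there are two classical examples of finitely universal varieties:
the variety $\mathcal{COM}$ of commutative semigroups~\cite{BN} and the variety
$\mathcal H=\var\{x^2=xyx=0\}$~\cite[Lemma~3]{Volkov89}. Both are listed as
minimal in \cite{GLV,Vernikov}. Whether other minimal ones exist is recorded as
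an open question in~\cite{Vernikov}, with reference to~\cite{SVV}.

For monoids, the very existence of a finitely universal variety was questioned by
Jackson and Lee~\cite{JL}. The first examples are due to Gusev and Lee~\cite{GL},
and further ones to Gusev~\cite{Gusev}. The survey~\cite[Section~4]{GLV} notes that
no minimal example has been found. It also poses the problem of finding a monoid
variety that is minimal with respect to having a subvariety lattice without
non-trivial identities. We answer these questions for both monoids and semigroups.

Our method comes from Shaprynski\v{\i}'s paper~\cite{Sh} on lattices of
overcommutative subvarieties. That paper starts from Volkov's subdirect
decomposition into congruence lattices of $G$-sets~\cite{Volkov94}. It bounds the
factors uniformly by showing that, under suitable identities, the essential
information in a word can be kept near its two ends. We apply this idea to whole
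subvariety lattices, bounding the lengths of chains in the factors.

Let $\mathcal M$ be the variety of monoids given by the identities
\begin{gather}
xysxty=yxsxty,\quad xsxyty=xsyxty,\quad xsytxy=xsytyx,\label{O}\\
x^3=x^4,\qquad x^3t=tx^3,\qquad x^2tx^2=x^3t.\label{cubes}
\end{gather}
Without the last identity, this is the aperiodic finitely universal variety
$\mathbb E_3$ of~\cite{GL}. Our first result is

\begin{theorem}\label{mon}
The monoid variety $\mathcal M$ is finitely universal, while the lattice
$\mathrm L(\mathcal U)$ satisfies a non-trivial identity for every proper
subvariety $\mathcal U$ of $\mathcal M$.
\end{theorem}

A semigroup variety is \emph{permutative} if it satisfies a non-trivial identity
$x_1\cdots x_n=x_{g(1)}\cdots x_{g(n)}$ with $g$ a permutation. It has
\emph{finite degree} if all its nilsemigroups are nilpotent. Put
$$\mathcal C=\var\{xy=yx,\ x^4=0\}.$$

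\begin{theorem}\label{sem}
Let $\mathcal V$ be a semigroup variety that is permutative or is not of finite
degree. The following are equivalent:
\begin{itemize}
\item[$a)$] $\mathrm L(\mathcal V)$ satisfies no non-trivial quasiidentity;
\item[$b)$] $\mathcal V$ is finitely universal;
\item[$c)$] $\mathcal V$ contains $\mathcal H$ or $\mathcal C$.
\end{itemize}
\end{theorem}

Nilpotent varieties are permutative, so the theorem covers all nil-varieties.
Since $\mathcal H$ and $\mathcal C$ are incomparable, we obtain

\begin{corollary}
The varieties $\mathcal H$ and $\mathcal C$ are minimal finitely universal
semigroup varieties. Any other such variety is non-permutative and has finite
degree.\qed
\end{corollary}

In particular, the statement in the literature that $\mathcal{COM}$ is minimal has
to be corrected. The hypothesis of Theorem~\ref{sem} cannot be dropped:

\begin{theorem}\label{deg}
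For every odd prime $p$ there is a finitely universal semigroup variety
$\mathcal V_p$ that is generated by a finite semigroup and satisfies
$xyz=x^{p^3+1}yz$. For $p\ne p'$, the variety
$\mathcal V_p\wedge\mathcal V_{p'}$ is not finitely universal.
\end{theorem}

The varieties $\mathcal V_p$ have finite degree, and no two of them share a
finitely universal subvariety. Hence finite universality of semigroup varieties
cannot be characterized by containing a member of some finite list.

Section~\ref{lat} collects facts about lattices. Sections~\ref{monid}
and~\ref{monproof} deal with Theorem~\ref{mon}, Sections~\ref{semid}
and~\ref{semproof} with Theorem~\ref{sem}, and Section~\ref{degproof} with
Theorem~\ref{deg}.

\section{Preliminaries on lattices and $G$-sets}\label{lat}

We write $F$ and $F^1$ for the free semigroup and the free monoid over
$X=\{x_1,x_2,\dots\}$, and $\equiv$ for equality of words. The subsemigroup
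generated by $X_m=\{x_1,\dots,x_m\}$ is $F_m$. A word $w$ has length $\ell(w)$ and
set of letters $c(w)$, and contains the letter $x$ exactly $\ell_x(w)$ times. An
identity $u=v$ is \emph{balanced} if $\ell_x(u)=\ell_x(v)$ for all $x$. The fully
invariant congruences corresponding to subvarieties of $\mathcal V$ form a lattice
$\Theta(\mathcal V)$ dual to $\mathrm L(\mathcal V)$. The lattice of equivalences
on a set $A$ is $\Part(A)$, and $\Part(n)$ means $\Part(\{1,\dots,n\})$. We put
$\mathbb N=\{0,1,2,\dots\}$.

\begin{proposition}[\cite{PT,Ore}]\label{PT}
Every finite lattice embeds into $\Part(n)$ for some $n$. Every lattice
homomorphism defined on $\Part(n)$ is either constant or injective.\qed
\end{proposition}

Thus $\mathcal V$ is finitely universal if and only if all $\Part(n)$ embed into
$\mathrm L(\mathcal V)$, or equivalently into $\Theta(\mathcal V)$. We shall also
use the following observation. If $B\subseteq A$ is a union of classes of every
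member of a sublattice of $\Part(A)$, then restriction to $B$ is a homomorphism on
this sublattice.

\begin{lemma}\label{freeze}
Let $f$ be an order-preserving map from $\Part(n)$ to a poset whose chains have at
most $h$ elements. If $n>h(r-1)$, then $f$ is constant on an interval isomorphic
to $\Part(r)$.
\end{lemma}

\begin{proof}
For $0\le j\le h$, let $\rho_j$ have the class $\{1,\dots,j(r-1)+1\}$ and singleton
classes otherwise. Each interval $[\rho_j,\rho_{j+1}]$ is isomorphic to $\Part(r)$,
and $f(\rho_j)=f(\rho_{j+1})$ for some $j$.
\end{proof}

Consider the well-known lattice terms
$$y_0=y,\quad z_0=z,\quad y_{i+1}=y_i\vee(x\wedge z_i),\quad
z_{i+1}=z_i\vee(x\wedge y_i).$$
For any values of $x,y,z$, the sequence $(y_i,z_i)$ increases and is constant from
its first repetition on. Call a lattice \emph{$k$-stable} if it satisfies the
identity $y_k=y_{k+1}$, and so by symmetry also $z_k=z_{k+1}$.

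\begin{lemma}\label{stable}
The identity $y_k=y_{k+1}$ is non-trivial for every $k$. A lattice whose chains
have at most $h$ elements is $2h$-stable.
\end{lemma}

\begin{proof}
The second claim is clear. For the first, we work in $\Part(\mathbb Z)$. Let $x$
identify each $j$ with $-j$. Let $y$ be generated by the pairs $(j,j+1)$ and
$(-j,-j-1)$ with $j\ge0$ even, and $z$ by such pairs with $j>0$ odd. By induction,
each $y_i$ and $z_i$ contains only finitely many pairs $(j,-j)$ with $j>0$. If the
sequence were constant from the $k$th term on, then $y_k$ and $z_k$ would contain
the same such pairs. The set of the corresponding $j$ would contain $1$ and be
closed under adding $1$, a contradiction.
\end{proof}

A \emph{Young subgroup with $t$ blocks} of the symmetric group $\mathbb S_m$
consists of all permutations that preserve each block of a given partition of
$\{1,\dots,m\}$ into $t$ blocks.

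\begin{lemma}\label{Young}
For every $t$ there is a number $h$, independent of $m$, with the following
property. Suppose that an $\mathbb S_m$-set $A$ has at most $t$ orbits and that
every point stabilizer contains a Young subgroup with at most $t$ blocks. Then
chains in the congruence lattice $\Con(A)$ have at most $h$ elements.
\end{lemma}

\begin{proof}
Let $Y$ be a Young subgroup with at most $t$ blocks, and let
$Y\le H\le\mathbb S_m$. The transpositions in $H$ generate a Young subgroup $Y'$
whose blocks are unions of blocks of $Y$. The group $H$ permutes the blocks of
$Y'$, and $Y'$ is the kernel of this action. Hence the number of such groups $H$ is
bounded in terms of $t$.

Choose orbit representatives $a_i$. For $\theta\in\Con(A)$, record which pairs of
orbits contain $\theta$-related points, and record the stabilizers of the
$\theta$-classes of the $a_i$. The number of possible records is bounded in terms
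of $t$. Suppose that $\theta\subseteq\theta'$ have the same record and
$a\mathrel{\theta'}b$. Then $a\mathrel\theta gb$ for some $g\in\mathbb S_m$. So $g$
stabilizes the $\theta'$-class of $b$, and hence its $\theta$-class. Therefore
$a\mathrel\theta b$ and $\theta=\theta'$.
\end{proof}

\section{Preliminaries on monoid identities}\label{monid}

A letter of a word is \emph{simple} if it occurs once and \emph{multiple} if it
occurs more often. Write $w\in F^1$ as $w_1t_1w_2\cdots t_{r-1}w_r$, where
$t_1,\dots,t_{r-1}$ are all the simple letters of $w$. We call $t_1\cdots t_{r-1}$
the \emph{skeleton} and $w_1,\dots,w_r$ the \emph{blocks} of $w$. The
identities~\eqref{O} allow one to permute the letters within each block. For a
multiple letter $x$, put
$$e_x(w)=(\ell_x(w_1),\dots,\ell_x(w_r)).$$

The \emph{weight} $|e|$ of a vector $e\in\mathbb N^r$ is the sum of its entries, and
its \emph{support} is the set of positions of its non-zero entries. Let $E$ be the
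set of all vectors of weight at least $2$, of all lengths $r\ge1$. For a monotone
(that is, non-decreasing) map $\pi\colon\{1,\dots,r\}\to\{1,\dots,s\}$, define
$\pi_*e\in\mathbb N^s$ by $(\pi_*e)_j=\sum_{\pi(i)=j}e_i$.

A vector in $E$ is \emph{heavy} if it has an entry $\ge3$ or two entries $\ge2$, and
\emph{light} otherwise. A light vector has \emph{type}~1 if all its entries are $0$
or $1$, and \emph{type}~2 otherwise. Let $\mathbf1_n=(1,\dots,1)\in\mathbb N^n$, and
let $b_{n,i}$ be obtained from $\mathbf1_n$ by changing the $i$th entry to $2$.

An equivalence $\theta$ on $E$ is \emph{admissible} if it relates only vectors of
equal length and satisfies the following conditions:
\begin{itemize}
\item[(A1)] $e\mathrel\theta f$ implies $(e+g)\mathrel\theta(f+g)$ for all
$g\in\mathbb N^r$, where $r$ is the length of $e$;
\item[(A2)] $e\mathrel\theta f$ implies $\pi_*e\mathrel\theta\pi_*f$ for all
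monotone $\pi$;
\item[(A3)] any two heavy vectors of equal length are related.
\end{itemize}
The admissible equivalences form a sublattice $\mathbf A$ of $\Part(E)$. Its least
element identifies heavy vectors only, and its greatest element identifies all
vectors of equal length.

The next lemma elaborates Lee's reduction of subvarieties of the variety given
by~\eqref{O} to ``rigid'' identities, see \cite[Section~2]{GL}.

\begin{lemma}\label{corr}
The non-commutative subvarieties of $\mathcal M$ form a principal co-ideal of
$\mathrm L(\mathcal M)$ that is anti-isomorphic to $\mathbf A$.
\end{lemma}

\begin{proof}
For $\theta\in\mathbf A$, let $u\mathrel{\widehat\theta}v$ mean that $u$ and $v$
have the same skeleton and the same multiple letters, and that
$e_x(u)\mathrel\theta e_x(v)$ for each multiple letter $x$. We show that
$\widehat\theta$ is a fully invariant congruence.

Let $u\mathrel{\widehat\theta}v$, and put $u'\equiv a\varphi(u)b$ and
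$v'\equiv a\varphi(v)b$, where $a,b\in F^1$ and $\varphi$ is an endomorphism of
$F^1$. Letters that occur in the image of a multiple letter are multiple in both
$u'$ and $v'$. All other letters come only from $a$, $b$ and the images of the
$t_i$. So $u'$ and $v'$ have the same skeleton and the same multiple letters. The
image of the $i$th block lies in the $\pi(i)$th block of the new word, where $\pi$
is monotone and is the same for $u$ and $v$. For a multiple letter $y$ of $u'$ we
have
$$e_y(u')=g+\sum_x\ell_y(\varphi(x))\,\pi_*e_x(u).$$
Here $x$ runs over the multiple letters of $u$, and $g$ counts the occurrences of
$y$ in $a$, $b$ and the $\varphi(t_i)$. The same formula, with the same $g$, holds
for $v$. Now (A1) and (A2) give $u'\mathrel{\widehat\theta}v'$.

The congruence $\widehat\theta$ contains \eqref{O} and~\eqref{cubes} but not
$xy=yx$. The map $\theta\mapsto\widehat\theta$ is an order embedding, as one sees
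from the words
$$x^{[e]}\equiv x^{e_1}t_1x^{e_2}\cdots t_{r-1}x^{e_r}.$$

Conversely, let $\mathcal U\subseteq\mathcal M$ be non-commutative. Let
$e\mathrel\theta f$ mean that $e,f\in E$ have equal length and $\mathcal U$
satisfies $x^{[e]}=x^{[f]}$. To get (A1), substitute $t_ix^{g_{i+1}}$ for $t_i$ and
multiply by $x^{g_1}$ on the left. To get (A2), substitute
$t_{\pi(i)}\cdots t_{\pi(i+1)-1}$ for $t_i$ and multiply by the missing letters
$t_j$ on both sides. Condition (A3) holds because \eqref{cubes} implies
$x^{[e]}=x^3t_1\cdots t_{r-1}$ for heavy $e$.

Every identity in $\widehat\theta$ holds in $\mathcal U$. Indeed, using~\eqref{O} we
can gather the occurrences of a multiple letter $x$ at the start of each block and
then replace $e_x(u)$ by $e_x(v)$. We do this for one letter after another.

Finally, let $u=v$ hold in $\mathcal U$. If $\ell_x(u)\le1$ and
$\ell_x(v)\ne\ell_x(u)$, or vice versa, then deleting the other letters and using
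$x^3=x^4$ gives $x=x^3$. This forces commutativity by~\eqref{cubes}. So $u$ and $v$
have the same simple and the same multiple letters. Their skeletons coincide, since
otherwise $xy=yx$ would follow. Deleting all multiple letters except $x$ gives
$e_x(u)\mathrel\theta e_x(v)$. Thus $\mathcal U$ corresponds to $\widehat\theta$.
The co-ideal is principal because $\mathbf A$ has a greatest element.
\end{proof}

Fix $\theta\in\mathbf A$. A vector is \emph{null} if it is related to a heavy vector,
and \emph{isolated} if its class is a singleton. The set of null vectors is closed
under adding vectors and under the maps $\pi_*$. If $e\mathrel\theta(e+g)$ with
$g\ne0$, then $e\mathrel\theta(e+3g)$, so $e$ is null.

Call a monotone map $\pi$ \emph{faithful on} $e$ if it is injective on the support of
$e$. In this case $\pi'_*\pi_*e=e$ for some monotone $\pi'$, so $e$ is null if and
only if $\pi_*e$ is null. A light vector of weight $N$ is turned by a suitable
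faithful map into $\mathbf1_N$ or into some $b_{N-1,i}$, according to its type.

\begin{lemma}\label{vectors}
Let $\theta\in\mathbf A$ and $N\ge2$.
\begin{itemize}
\item[(i)] Related non-null vectors have equal weights.
\item[(ii)] Related non-null vectors of type~$2$ and weight at least $3$ have equal
supports.
\item[(iii)] If $\mathbf1_N$ is isolated, then so is every vector of type~$1$ and
weight $N$. Otherwise every such vector is related to a heavy vector or to a vector
of type~$2$ and weight $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $e\mathrel\theta f$, where $e$ is non-null of weight $N$. By symmetry it
suffices to prove $|f|\le N$. After applying a map faithful on $e$, we may assume
that $e$ is $\mathbf1_N$ or $b_{N-1,i}$. The vector $f$ is still light, because $e$
is still non-null. A light vector of length $r$ has weight at most $r+1$, with
equality only for the vectors $b_{r,j}$. So $|f|>N$ would mean that $e=\mathbf1_N$
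and $f=b_{N,j}=e+g$ with $g\ne0$. Then $e$ would be null.

For the other two parts we need an observation. \emph{If $e$ and $f$ have equal
length and different supports, each with at least two elements, then some monotone
map is faithful on exactly one of them.} Suppose not. An interval can be collapsed
to a point by a monotone map, so every interval containing two points of one support
contains two points of the other. Let $j<j'$ be consecutive points of the support of
$e$. Then $[j,j']$ contains two points $k<k'$ of the support of $f$, and $[k,k']$
contains two points of the support of $e$. Hence $k=j$ and $k'=j'$. So the support
of $e$ lies in that of $f$, and by symmetry the supports are equal, a contradiction.

(ii) If the supports differ, take $\pi$ faithful on, say, $e$ but not on $f$. Since
$f$ has type~2, the vector $\pi_*f$ is heavy. So $\pi_*e$ and $e$ are null, a
contradiction.

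(iii) Let $e$ have type~1 and weight $N$, and let $e\mathrel\theta f$ with $f\ne e$.
Suppose first that $f$ has another weight or an entry $\ge2$. A map turning $e$ into
$\mathbf1_N$ then turns $f$ into a different vector, so $\mathbf1_N$ is not isolated.
If $f$ also has type~1 and weight $N$, the observation reduces the matter to the
previous case, possibly after interchanging $e$ and $f$.

Now suppose that $\mathbf1_N$ is not isolated. By (i), it is related to a vector $f$
that is heavy or has type~2 and weight $N$. Every vector of type~1 and weight $N$ has
the form $\iota_*\mathbf1_N$ with $\iota$ injective and monotone. It is related to
$\iota_*f$, which is of the same kind as $f$.
\end{proof}

The following lemma is where the idea of~\cite{Sh} enters. Any additional identity
allows one to move the entry $2$ towards the ends of the vector, or else makes its
position irrelevant.

\begin{lemma}\label{ends}
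If $\theta_0$ is not the least element of $\mathbf A$, then there is a number $c$
such that, for every $n$, the vectors $b_{n,1},\dots,b_{n,n}$ lie in at most $c$
classes of $\theta_0$.
\end{lemma}

\begin{proof}
Some light vector is not isolated. Let $c$ be its length. Adding a suitable vector,
we see that some $b_{c,i}$ is not isolated. By Lemma~\ref{vectors}(i), either
$b_{c,i}$ is null or $b_{c,i}\mathrel{\theta_0}b_{c,j}$ with $j\ne i$. In the latter
case we may assume $i<j$.

The claim is trivial for $n<c$. Let $n\ge c$ and $0\le a\le n-c$. Shift the vectors
by $a$ positions using (A2), and fill the new positions with ones using (A1). In the
first case $b_{n,a+i}$ is null, so all but at most $c-1$ of the vectors $b_{n,k}$ lie
in one class. In the second case $b_{n,a+j}\mathrel{\theta_0}b_{n,a+i}$, so all but
at most $c-1$ of them are related to one with a smaller index $k$.
\end{proof}

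\section{Proof of Theorem~\ref{mon}}\label{monproof}

\emph{The variety $\mathcal M$ is finitely universal.} We use a variant of the
construction in \cite[Section~4]{GL}. Fix $n\ge2$ and $\rho\in\Part(n)$. Let
$\theta_\rho$ relate two vectors of equal length in the following cases:
\begin{itemize}
\item they are equal;
\item each of them is heavy or has weight greater than $n+1$;
\item they are $\iota_*b_{n,i}$ and $\iota_*b_{n,j}$, where $\iota$ is injective and
monotone and $i\mathrel\rho j$.
\end{itemize}
Consider a pair of the third kind. Adding a non-zero vector makes both weights
greater than $n+1$. A monotone map either is injective on the common support or makes
both vectors heavy. Hence $\theta_\rho$ is admissible. The map
$\rho\mapsto\theta_\rho$ clearly embeds $\Part(n)$ into $\mathbf A$, and
Lemma~\ref{corr} applies.

\smallskip

\emph{Proper subvarieties.} The commutative subvarieties of $\mathcal M$ form a
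four-element chain $K$, given by the identities $x^i=x^{i+1}$ with
$0\le i\le3$~\cite{Head}. So let $\mathcal U\subset\mathcal M$ be non-commutative.
It corresponds to some $\theta_0\in\mathbf A$ other than the least element. Take $c$
from Lemma~\ref{ends}. We shall decompose the co-ideal $[\theta_0)$ of $\mathbf A$
subdirectly into lattices whose chains have at most $c+3$ elements.

For $N\ge2$, let $D_N$ consist of all vectors of weight $N$ and all heavy vectors.
Let $\lambda_N(\theta)$ be the restriction of $\theta$ to $D_N$. The map $\lambda_N$
preserves meets. To see that it preserves joins, take a sequence of $\theta$-steps
and $\theta'$-steps connecting two vectors of $D_N$. Whenever a step connects a
vector of $D_N$ with a vector outside $D_N$, the former is null for the equivalence
used in that step, by Lemma~\ref{vectors}(i). So each excursion outside $D_N$ can be
replaced by two steps through a heavy vector. The same lemma shows that $\theta$ is
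determined by the family of all $\lambda_N(\theta)$. Thus $[\theta_0)$ is a subdirect
product of its images under the homomorphisms $\lambda_N$.

Fix $N$, and record the following data about $\theta\in[\theta_0)$:
\begin{itemize}
\item[(1)] the restriction of $\theta$ to the set formed by
$b_{N-1,1},\dots,b_{N-1,N-1}$ and one heavy vector of length $N-1$;
\item[(2)] whether $\mathbf1_N$ is isolated;
\item[(3)] whether $(2,0)\mathrel\theta(0,2)$.
\end{itemize}
Along an ascending chain, item (1) changes at most $c$ times, and each of the other
items at most once. A finite chain in $\lambda_N([\theta_0))$ lifts to a chain in
$[\theta_0)$ by taking successive joins. So it remains to show that
$\lambda_N(\theta)=\lambda_N(\theta')$ whenever $\theta\subseteq\theta'$ have the
same data.

Let $e,f\in D_N$ be distinct and $\theta'$-related. By item (2) and
Lemma~\ref{vectors}(iii), either neither of them has type~1, or we can replace them
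by $\theta$-related vectors of $D_N$ that are not of type~1. So assume that each of
$e,f$ is heavy or has type~2. By item (1), such a vector of $D_N$ is $\theta$-null if
and only if it is $\theta'$-null. If $e$ and $f$ are null, then
$e\mathrel\theta f$ by (A3). Otherwise both are non-null of type~2 and weight $N$.

If $N=2$ and $e\ne f$, then monotone maps carry $\{e,f\}$ to $\{(2,0),(0,2)\}$ and
back, so $e\mathrel\theta f$ by item (3). If $N\ge3$, then
Lemma~\ref{vectors}(ii) gives $e=\iota_*b_{N-1,i}$ and $f=\iota_*b_{N-1,j}$ for one
injective monotone map $\iota$. A monotone left inverse of $\iota$ shows that
$b_{N-1,i}$ and $b_{N-1,j}$ are $\theta'$-related. By item (1) they are
$\theta$-related, whence $e\mathrel\theta f$. The decomposition is established.

Let $P$ be the co-ideal of non-commutative varieties in $\mathrm L(\mathcal U)$. It
is dual to $[\theta_0)$, so it is also a subdirect product of lattices whose chains
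have at most $c+3$ elements. By Lemma~\ref{stable}, $P$ is $k$-stable for $k=2c+6$.

Now take any $x,y,z\in\mathrm L(\mathcal U)$. If $x\in K$, then each $y_i$ is the join
of $y$ with a member of $K$, and similarly for $z_i$. If $y,z\in K$, then all
$y_i,z_i$ lie in $K$. In both cases the sequence $(y_i,z_i)$ is constant from $i=6$
on. In the remaining case, $x$ and at least one of $y,z$ lie in $P$. Then
$x,y_1,z_1\in P$, so the sequence is constant from $i=k+1$ on. Hence
$\mathrm L(\mathcal U)$ is $(k+1)$-stable, and by Lemma~\ref{stable} it satisfies a
non-trivial identity. Theorem~\ref{mon} is proved.\qed

\section{Preliminaries on semigroup identities}\label{semid}

Throughout this section, $\mathcal V$ is a permutative semigroup variety with
$\mathcal C\nsubseteq\mathcal V$, and $\nu$ is its fully invariant congruence. A
quantity is \emph{bounded} if it has an upper bound depending only on $\mathcal V$.

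Since $\mathcal{COM}\nsubseteq\mathcal V$, the variety satisfies $x^d=x^{2d}$ for some
$d\ge1$. By~\cite{Perkins} (see also \cite[Section~3]{Sh}), there is $k\ge1$ such that
$\mathcal V$ satisfies $aub=avb$ whenever $\ell(a)=\ell(b)=k$ and $u=v$ is balanced.
As in~\cite{Sh}, we cut a word $w$ of length greater than $2k$ into three parts,
$$w\equiv w^-w^\circ w^+,\qquad \ell(w^-)=\ell(w^+)=k.$$
The letters of the middle part $w^\circ$ may be permuted freely modulo $\nu$. Call $w$
\emph{saturated} if $\ell(w)>2k$ and some letter $z$ occurs at least $d$ times in
$w^\circ$. In that case $z^d$ may be inserted into the middle part.

The group $\mathbb S_m$ acts on $F_m/\nu$ by renaming letters. Every point stabilizer
contains a Young subgroup with at most $2k+2d$ blocks. Indeed, the letters of
$w^-w^+$ may be taken as singleton blocks (all letters of $w$, if $\ell(w)\le2k$). The
remaining letters $x$ are grouped according to $\ell_x(w)$, with $i$ and $i+d$
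identified for $i\ge d$.

\begin{lemma}\label{thin}
Let $\theta\in\Theta(\mathcal V)$, and let $K$ be a class of the restriction of
$\theta$ to $F_m$ that contains no saturated word. Then $K/\nu$ meets a bounded number
of orbits of $F_m/\nu$.
\end{lemma}

\begin{proof}
All sufficiently long words of $F_m$ are saturated, so $K$ is finite. Hence all words
of $K$ have the same letters. Otherwise we could substitute arbitrarily high powers
for a letter that occurs in only one of two words of $K$.

Take an identity $u_0=v_0$ of $\mathcal V$ that fails in $\mathcal C$. It is not
balanced, and one of its sides contains each letter at most three times. Interchanging
the sides if necessary, we may assume that $u_0$ has this property and that
$\ell_x(v_0)>\ell_x(u_0)$ for some $x$. Identify with $x$ all letters of $v_0$ that are
absent from $u_0$. Let $s$ be the number of letters of $u_0$ other than $x$.

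Suppose that $sd+1$ letters each occur at least three times in $w^\circ$. Give one of
them the role of $x$ and divide the others into $d$ groups of $s$ letters. Apply
$u_0=v_0$ inside the middle part once for each group. Each application increases the
number of occurrences of $x$ and leaves the other groups untouched, so we reach a
saturated word. Therefore, for $w\in K$ with $\ell(w)>2k$, at most $sd$ letters occur
three or more times in $w^\circ$.

Call a letter of such a word $w$ \emph{special} if it occurs in $w^-w^+$ or at least
three times in $w^\circ$, and \emph{ordinary} otherwise. The \emph{shape} of $w$ is the
result of deleting its ordinary letters, considered up to renaming. There are at most
$2k+sd$ special letters, and each occurs fewer than $d$ times in $w^\circ$. So the
number of shapes is bounded. Within $K$, the orbit of the $\nu$-class of $w$ is
determined by the shape of $w$ and the number $\delta(w)$ of ordinary letters occurring
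twice.

Suppose that $u,v\in K$ have the same shape and $\delta(u)<\delta(v)$. Then
$\varphi(u)\mathrel\nu v$ for an endomorphism $\varphi$ of $F_m$ that squares
$\delta(v)-\delta(u)$ ordinary letters of $u$ and then permutes $c(u)=c(v)$. Hence
$u\mathrel\theta\varphi(u)$, and all the words $\varphi^j(u)$ lie in $K$. Their lengths
strictly increase, a contradiction. Thus each shape contributes at most one orbit. The
words of length at most $2k$ contribute a bounded number of orbits as well.
\end{proof}

For $\theta\in\Theta(\mathcal V)$, define an equivalence $\mu=\mu(\theta)$ on
$\mathbb N$ by
$$i\mathrel\mu j\iff az^dx^ib\mathrel\theta az^dx^jb,$$
where $\ell(a)=\ell(b)=k$ and all letters of the word $azxb$ are distinct. It
identifies $i$ with $i+d$ for $i\ge d$. Hence it has at most $2d$ classes, and the
order-preserving map $\theta\mapsto\mu(\theta)$ takes finitely many values.

\begin{lemma}\label{sat}
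Let $\theta\in\Theta(\mathcal V)$ and $\mu=\mu(\theta)$.
\begin{itemize}
\item[(i)] If $u\mathrel\theta v$, then $\ell_y(u)\mathrel\mu\ell_y(v)$ for every letter
$y$.
\item[(ii)] If $u$ and $v$ are saturated, $u^-\equiv v^-$, $u^+\equiv v^+$ and
$\ell_y(u^\circ)\mathrel\mu\ell_y(v^\circ)$ for every letter $y$, then
$u\mathrel\theta v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Substitute $x$ for $y$ and $z^d$ for all other letters. Then multiply by $az^d$ on
the left and by $b$ on the right.

(ii) Consider a word $u^-z^dwu^+$, where $z$ is any letter. By substitution in the
definition of $\mu$, the number of occurrences of any letter in $w$ can be changed
within its $\mu$-class without leaving the $\theta$-class. Let $z$ and $z'$ occur at
least $d$ times in $u^\circ$ and $v^\circ$, respectively. Then the following middle
parts, placed between $u^-$ and $u^+$, give successively $\theta$-related words:
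$$u^\circ,\quad z^du^\circ,\quad z^dv^\circ,\quad (z')^dz^dv^\circ,\quad
(z')^dz^du^\circ,\quad (z')^du^\circ,\quad (z')^dv^\circ,\quad v^\circ.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{sem}}\label{semproof}

$a)\longleftrightarrow b)$ Every non-trivial lattice quasiidentity fails in some finite
lattice~\cite{BG}, so $b)$ implies $a)$. Conversely, suppose that $\Part(n)$ does not
embed into $\mathrm L(\mathcal V)$. By Proposition~\ref{PT}, all homomorphisms from
$\Part(n)$ to $\mathrm L(\mathcal V)$ are constant. This is expressed by a non-trivial
quasiidentity whose premises are the operation tables of $\Part(n)$.

\smallskip

$c)\longrightarrow b)$ For $\mathcal H$ this is \cite[Lemma~3]{Volkov89}. For
$\mathcal C$ we argue in the spirit of~\cite{BN}. Fix $n$. For $1\le i\le n$, let $W_i$
be the set of words in which $i$ letters occur three times, $2(n-i)$ letters occur
twice, $i$ letters occur once, and no other letters occur. Each such word has length
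$4n$ and $2n$ distinct letters. Let $I$ be the set of words that contain some letter at
least four times, or have length greater than $4n$, or have length $4n$ and fewer than
$2n$ distinct letters. The set $I$ is closed under multiplication by words and under
substitutions.

For $\rho\in\Part(n)$, relate $u$ and $v$ if $u=v$ is balanced, or $u,v\in I$, or
$c(u)=c(v)$, $u\in W_i$, $v\in W_j$ and $i\mathrel\rho j$. In the last case, multiplying
by a word sends both $u$ and $v$ into $I$. So does any substitution that is not an
injective renaming of $c(u)$. We therefore obtain a member of $\Theta(\mathcal C)$, and
this construction embeds $\Part(n)$ into $\Theta(\mathcal C)$.

\smallskip

$b)\longrightarrow c)$ Suppose that $\mathcal V$ is finitely universal and contains
neither $\mathcal H$ nor $\mathcal C$. In $\mathcal H$ all words with a multiple letter
equal $0$, so $\mathcal V$ satisfies a non-trivial identity $x_1\cdots x_n=w$. If
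$\mathcal V$ is not of finite degree, then it contains $\var\{x^2=0,\ xy=yx\}$ by
\cite[Theorem~2]{SS}, and $w$ must be a permutation of $x_1\cdots x_n$. So $\mathcal V$
is permutative in either case, and Section~\ref{semid} applies.

\emph{Step} 1: \emph{localization}. By Lemma~\ref{freeze}, $\Theta(\mathcal V)$ has
sublattices $\Lambda\cong\Part(n)$, with $n$ arbitrarily large, on which $\mu(\theta)$
takes a constant value $\mu$. Let $\alpha$ and $\beta$ be the least and the greatest
elements of $\Lambda$. Restriction of fully invariant congruences to $F_m$ is a lattice
homomorphism, because $F_m$ is a retract of $F$. Choose $m$ and $u,v\in F_m$ with
$(u,v)\in\beta\setminus\alpha$.

The \emph{profile} of $w\in F_m$ is the map $X_m\to\mathbb N/\mu$ sending $x$ to the
class of $\ell_x(w)$. Let $\kappa$ be the profile of $u$. Let $A$ be the set of words of
$F_m$ whose profile is obtained from $\kappa$ by permuting $X_m$. By Lemma~\ref{sat}(i),
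$A$ is a union of classes of $\beta$ on $F_m$. By Proposition~\ref{PT}, restriction to
$A$ is injective on $\Lambda$. From now on we regard $\Lambda$ as a lattice of
$\mathbb S_m$-invariant equivalences on $A$.

\emph{Step} 2: \emph{saturated words}. Let $S$ be the set of saturated words in $A$. By
Lemma~\ref{sat}(ii), the $\alpha$-class of a saturated word $w$ with profile $\kappa$ is
determined by $w^-w^+$ and the $\mu$-classes of the numbers $\ell_x(w^\circ)$ for
$x\in c(w^-w^+)$. The word $w^-w^+$ has length $2k$, and $\mu$ has at most $2d$ classes.
So, up to permutations preserving $\kappa$, these data take a bounded number of values.
Hence the $\mathbb S_m$-set $S/\alpha$ has a bounded number of orbits.

Let $t$ exceed this bound, the bound of Lemma~\ref{thin}, and $2k+2d$. Take $h\ge2$ as in
Lemma~\ref{Young} and put $r=h+1$. These numbers do not depend on $\Lambda$, so we may
assume $n>h(2r-1)$. Apply Lemma~\ref{freeze} to the map $\Lambda\to\Con(S/\alpha)$ given
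by restriction to $S$. After passing to an interval and keeping the notation, we have
$\Lambda\cong\Part(2r)$, and $\alpha$ and $\beta$ agree on $S$.

\emph{Step} 3: \emph{the other words}. For $\theta\in\Lambda$, let $Z(\theta)$ be the union
of the $\theta$-classes that meet $S$. Call $\theta$ \emph{flat} if every $\theta$-class
outside $Z(\theta)$ is an $\alpha$-class. If a word is $\theta$-related to $s\in S$ and
$\theta'$-related to $s'\in S$, then $s\mathrel\beta s'$ and so $s\mathrel\alpha s'$. It
follows that
\begin{equation}\label{Z}
Z(\theta\wedge\theta')=Z(\theta)\cap Z(\theta').
\end{equation}
In particular, the meet of two flat elements is flat.

For $J\subseteq\{1,\dots,2r\}$, let $\theta_J\in\Lambda$ correspond to the partition whose
only non-singleton class is $J$. We claim that $\theta_J$ is flat if $|J|=r$. Otherwise
some $\theta_J$-class $K$ contains no saturated word and is not an $\alpha$-class. Let $B$
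be the union of the images of $K$ under $\mathbb S_m$. Restriction to $B$ is a non-constant,
hence injective, homomorphism on $[\alpha,\theta_J]\cong\Part(r)$. So $\Con(B/\nu)$ has a
chain with $r>h$ elements. This contradicts Lemmas~\ref{thin} and~\ref{Young}.

Every atom of $\Lambda$ is a meet of two elements $\theta_J$ with $|J|=r$, so it is flat.
Consider the atoms $\tau=\theta_{\{1,2\}}$, $\tau'=\theta_{\{1,3\}}$ and
$\tau''=\theta_{\{2,3\}}$. Since $\tau$ is flat, differs from $\alpha$ and agrees with
$\alpha$ on $S$, there is a word $w\in Z(\tau)\setminus Z(\alpha)$. By~\eqref{Z}, $w$ lies
in neither $Z(\tau')$ nor $Z(\tau'')$. So the $\alpha$-class of $w$ is a class of both
$\tau'$ and $\tau''$, and hence of $\tau'\vee\tau''$. Since $\tau\le\tau'\vee\tau''$, it is
also a class of $\tau$. This contradicts the choice of $w$. Theorem~\ref{sem} is
proved.\qed

\section{Proof of Theorem~\ref{deg}}\label{degproof}

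Let $G$ be the group of upper unitriangular $3\times3$ matrices over
$R=\mathbb Z/p^3\mathbb Z$. It is nilpotent of class $2$ and has exponent $d=p^3$. Let
$\Phi$ be the free group over $X$ of the variety generated by $G$, and let $[w]$ be the
value of a word $w$ in $\Phi$. For $x\in c(w)$, the \emph{tail} $w_x$ is the suffix of $w$
that follows the last occurrence of $x$. Write $u\mathrel\sigma v$ if
\begin{gather*}
c(u)=c(v),\qquad [u]=[v],\\
c(u_x)=c(v_x)\ \text{ and }\ [u_x]=[v_x]\ \text{ for all }x\in c(u).
\end{gather*}

Let $T$ be the monoid of all right translations and constant maps of the set $G$, acting on
the right. Then $u\mathrel\sigma v$ if and only if $u=v$ holds in $T$. Indeed, the value of
a word in $T$ is either the product of the substituted translations, or the last
substituted constant followed by the value of its tail. This gives sufficiency.
Substitutions with no, one and two constants give necessity.

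In the free semigroup over the set $T$, identify two words of length at least $3$ if their
last two letters coincide and the remaining letters have the same product in $T$. The
quotient is a finite semigroup. Let $\mathcal V_p$ be the variety it generates. The
congruence $\nu$ of $\mathcal V_p$ consists of the trivial pairs and the pairs $(us,vs)$
with $u,v\in F$, $u\mathrel\sigma v$ and $\ell(s)=2$. Sufficiency is immediate, and
necessity is seen by substituting one-letter words. In particular, $\mathcal V_p$ satisfies
\begin{equation}\label{Vp}
xyz=x^{d+1}yz,\qquad x^dyxzt=yxzt.
\end{equation}

Let $\Inv(\Phi)$ be the lattice of equivalences on the set $\Phi$ that are preserved by all
endomorphisms of $\Phi$. They need not be compatible with multiplication.

\begin{lemma}\label{inv}
The lattice $\Inv(\Phi)$ embeds into $\Theta(\mathcal V_p)$.
\end{lemma}

\begin{proof}
Call words $u,v$ containing $x$ \emph{$x$-similar} if they satisfy all conditions in the
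definition of $\sigma$, except possibly $[u_x]=[v_x]$. Then $ux\mathrel\sigma vx$. For
$\gamma\in\Inv(\Phi)$, let $\theta_\gamma$ consist of $\nu$ and all pairs $(ux^2,vx^2)$ such
that $x$ is a letter, $u$ and $v$ are $x$-similar, and $[u_x]\mathrel\gamma[v_x]$. This is an
equivalence.

Consider one of the added pairs. Multiplication on the left gives a pair of the same kind.
Multiplication on the right gives a pair in $\nu$, since $ux\mathrel\sigma vx$. For the same
reason, a substitution $\varphi$ with $\ell(\varphi(x))\ge2$ gives a pair in $\nu$.

Suppose that $\varphi(x)$ is a letter $z$. For $y\in c(\varphi(u))$, consider the letters $t$
of $u$ with $y\in c(\varphi(t))$, and choose the one whose last occurrence is rightmost. It
is the same letter for $v$, and
$$\varphi(u)_y\equiv\varphi(t)_y\,\varphi(u_t),\qquad
\varphi(v)_y\equiv\varphi(t)_y\,\varphi(v_t).$$
These tails have the same letters. They have equal values unless $t\equiv x$. If
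$t\equiv x$, then $y\equiv z$ and the values are the images of $[u_x]$ and $[v_x]$ under an
endomorphism of $\Phi$. So the new pair is again in $\theta_\gamma$. Thus
$\theta_\gamma\in\Theta(\mathcal V_p)$.

The map $\gamma\mapsto\theta_\gamma$ preserves meets. Let $u\equiv axs$ with $s\equiv u_x$
non-empty, and let $f$ be a word in the letters of $s$. The word $axf^{d-1}x^dfs$ is
$x$-similar to $u$, and its tail after $x$ has the value $[f][s]$. So this value can be made
any element of the subgroup generated by $c(s)$. Since $c(s)$ can be any finite non-empty
set of letters not containing $x$, the map is injective.

Finally, let $u,v$ be $x$-similar, and let $[u_x]$ and $[v_x]$ be connected by a sequence of
$\gamma$-steps and $\gamma'$-steps. Applying a retraction, we may assume that this sequence
lies in the subgroup generated by $c(u_x)$. By the previous paragraph it lifts to a sequence
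of $x$-similar words. Hence joins are preserved.
\end{proof}

\begin{lemma}\label{test}
Every lattice $\Part(n)$ embeds into $\Inv(\Phi)$.
\end{lemma}

\begin{proof}
Put $m=4n$, and let $\Gamma$ be the subgroup of $\Phi$ generated by $X_m$. It is finite, and
$\Gamma/\Gamma'\cong R^m$. The subgroup $\Gamma'$ is a free $R$-module on the commutators of
$x_i$ and $x_j$ with $i<j$. We identify it with the module of alternating $m\times m$ matrices
over $R$. An endomorphism that induces the matrix $A$ on $R^m$ acts on $\Gamma'$ by
$\Omega\mapsto A\Omega A^{\mathsf T}$. It is an automorphism if and only if $A$ is invertible.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $1\le i\le n$, let
$g_i\in\Gamma'$ be the block diagonal matrix with $i$ blocks $J$, $2(n-i)$ blocks $pJ$ and $i$
blocks $p^2J$. The column modules $C_i$ of these matrices are pairwise non-isomorphic. Each has
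order $p^{8n}$ and contains $p^2R^m$. If $Ag_iA^{\mathsf T}=g_j$, then $C_j\subseteq AC_i$, so
$A$ maps $C_i$ isomorphically onto $C_j$. Hence $i=j$ and $A$ is injective on $p^2R^m$.
Therefore $A$ is invertible.

Let $O_i$ be the orbit of $g_i$ under the automorphisms of $\Gamma$. Let $U$ be the set of images
of $g_1,\dots,g_n$ under homomorphisms $\Gamma\to\Phi$, and put
$Z=(U\cap\Gamma)\setminus\bigcup_iO_i$. We have shown that the $O_i$ are disjoint. Moreover, an
endomorphism of $\Gamma$ sends $g_i$ into $O_i$ if it is an automorphism, and into $Z$ otherwise.

For $\rho\in\Part(n)$, let $\varepsilon_\rho$ be the equivalence on $U\cap\Gamma$ whose classes
are $Z$ and the unions of the $O_i$ over the classes of $\rho$. Let $g\mathrel{\gamma_\rho}h$
mean that either $g=h$, or $g,h\in U$ and $\chi(g)\mathrel{\varepsilon_\rho}\chi(h)$ for every
homomorphism $\chi\colon\Phi\to\Gamma$. Then $\gamma_\rho\in\Inv(\Phi)$, and the map
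$\rho\mapsto\gamma_\rho$ preserves meets. It is injective because $g_i\mathrel{\gamma_\rho}g_j$
if and only if $i\mathrel\rho j$.

It remains to consider joins. Let $g=\varphi(g_i)$ and $h=\psi(g_j)$ be related by
$\gamma_{\rho\vee\rho'}$. For each $\chi$, either $\chi\varphi$ and $\chi\psi$ are both
automorphisms of $\Gamma$, or neither is. If they never are, then $g\mathrel{\gamma_\rho}h$.
Otherwise $i$ and $j$ are connected by a sequence $i=i_0,\dots,i_l=j$ of $\rho$-steps and
$\rho'$-steps. Then
$$g=\varphi(g_{i_0}),\ \varphi(g_{i_1}),\ \dots,\ \varphi(g_{i_l}),\ \psi(g_j)=h$$
is a sequence of $\gamma_\rho$-steps and $\gamma_{\rho'}$-steps.
\end{proof}

By Lemmas~\ref{inv} and~\ref{test}, $\mathcal V_p$ is finitely universal. For $p\ne p'$, the
identities~\eqref{Vp} with the coprime exponents $p^3$ and $(p')^3$ show that
$\mathcal V_p\wedge\mathcal V_{p'}$ is contained in
$$\mathcal R=\var\{xyz=x^2yz,\ xyxzt=yxzt\}.$$
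We prove that $\mathcal R$ is not finitely universal. Let $\mathcal B=\var\{x=x^2,\ xyx=yx\}$.
An identity holds in $\mathcal B$ if and only if its sides have the same letters with the same
order of last occurrences. It is well known that every proper subvariety of $\mathcal B$
satisfies $xyz=yxz$. Let $\mathcal U\subseteq\mathcal R$.

\smallskip

\emph{Case} 1: $\mathcal B\nsubseteq\mathcal U$. Consider the pairs $(u,v)$ such that
$\mathcal U$ satisfies $ust=vst$ for new letters $s,t$. They form the fully invariant congruence
of a proper subvariety of $\mathcal B$. So $\mathcal U$ lies in the subvariety $\mathcal R_0$ of
$\mathcal R$ given by $xyzst=yxzst$. The variety $\mathcal R_0$ is permutative and contains
neither $\mathcal H$ nor $\mathcal C$. By Theorem~\ref{sem}, it is not finitely universal.

\smallskip

\emph{Case} 2: $\mathcal B\subseteq\mathcal U$. Let $u=v$ hold in $\mathcal U$, and let
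$t_1,\dots,t_m$ be its letters in the order of their last occurrences. Within $\mathcal R$ we may
assume that, in each of $u$ and $v$, no letter occurs twice outside the last two positions. Those
two positions contain only $t_{m-1}$ or $t_m$. So, for $m\ge3$, each side is obtained from
$t_1\cdots t_{m-2}$ by inserting at most four occurrences of $t_{m-1}$ and $t_m$. The insertions
in $u$ and $v$ together cut $t_1\cdots t_{m-2}$ into at most nine pieces.

Replace each piece by a single letter. The resulting identity implies $u=v$ by substitution.
Conversely, it follows from $u=v$ by identifying the letters of each piece and using
$xyz=x^2yz$. For $m\le2$ both sides already have length at most four. Thus $\mathcal U$ is given
within $\mathcal R$ by identities of length at most $13$, and there are only finitely many such
varieties $\mathcal U$.

\smallskip

Suppose that $\mathcal R$ is finitely universal. Apply Lemma~\ref{freeze} to the map on
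$\mathrm L(\mathcal R)$ that records whether a variety contains $\mathcal B$. It gives
arbitrarily large partition lattices all of whose members fall under the same case. Both cases
exclude this. Theorem~\ref{deg} is proved.\qed

\begin{remark}
It is observed in~\cite{GL} that all known finitely universal semigroup varieties generated by a
finite semigroup contain $\mathcal H$. The varieties $\mathcal V_p$ do not. Neither does the
semigroup variety $\var\{xy=yx,\ x^4=x^5\}\supseteq\mathcal C$, which is generated by the
five-element monoid $\{1,a,a^2,a^3,0\}$.
\end{remark}

\begin{remark}
We do not describe all minimal finitely universal varieties of monoids. For semigroups, the
remaining case is that of non-permutative varieties of finite degree. We do not know whether
$\mathcal V_p$ contains a minimal finitely universal subvariety.
\end{remark}

\end{document}
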